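\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Gen}{\mathsf{Gen}}
\DeclareMathOperator{\Cogen}{\mathsf{Cogen}}
\DeclareMathOperator{\mods}{\mathsf{mod}}
\DeclareMathOperator{\rk}{\mathsf{rk}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\J}{\mathsf J}
\newcommand{\E}{\mathsf E}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\cP}{\mathcal P}
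\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ps}{P_{\mathrm s}}
\newcommand{\Pns}{P_{\mathrm{ns}}}
\newcommand{\Is}{I_{\mathrm s}}

\title[Left and right mutation of $\tau$-exceptional pairs]{A short proof that left and right mutation of $\tau$-exceptional pairs are inverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buan, Hanson and Marsh defined left and right mutation of $\tau$-exceptional pairs over any finite-dimensional algebra, and showed that these are inverse bijections. We give a short proof, in which the left mutable and the right mutable pairs are parametrised by one and the same set. Their theorems on hereditary algebras and on algebras of rank two follow quickly.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

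Mutation of exceptional sequences originates in algebraic geometry~\cite{goru,bon}, and was carried over to modules over hereditary algebras by Crawley-Boevey~\cite{cb} and Ringel~\cite{rin}. For a general finite-dimensional algebra $\Lambda$, Buan and Marsh~\cite{bm} proposed a substitute for exceptional sequences which rests on $\tau$-tilting theory~\cite{air}. A module $M$ is \emph{$\tau$-rigid} if $\Hom(M,\tau M)=0$, and Jasso~\cite{jasso} showed that its \emph{$\tau$-perpendicular category}
\[
\J(M)=M^\perp\cap{}^\perp\tau M
\]
is then equivalent to a module category. A pair $(B,C)$ of indecomposable modules is \emph{$\tau$-exceptional} if $C$ is $\tau$-rigid and $B$ is a $\tau$-rigid object of the category $\J(C)$.

In~\cite{bhm}, Buan, Hanson and Marsh defined a left mutation $\varphi$ and a right mutation $\psi$ of such pairs. Each has one formula for \emph{regular} pairs and another for \emph{irregular} pairs, and an irregular pair is \emph{mutable} only under a finiteness condition; see Definitions~\ref{def:regular} and~\ref{def:mutation}. Our aim is to give a simpler proof of their main theorem.

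\begin{theorem}[Theorem~\ref{thm:main}; {\cite[Thm.~0.1]{bhm}}]\label{thm:intro}
For every finite-dimensional algebra, the maps
\[
\{\text{left mutable $\tau$-exceptional pairs}\}\quad\underset{\psi}{\overset{\varphi}{\rightleftarrows}}\quad\{\text{right mutable $\tau$-exceptional pairs}\}
\]
are well defined and inverse to each other.
\end{theorem}

The idea is to parametrise the $\tau$-exceptional pairs twice, by bijections $\lambda$ and $\rho$ defined on two sets $\cL$ and $\cR$ of ordered support $\tau$-rigid objects. The left regular pairs and the right regular pairs both correspond to $\cL\cap\cR$, and regular mutation is the change of parameter $\rho\lambda^{-1}$. The irregular pairs correspond to $\cL\setminus\cR$ and $\cR\setminus\cL$. On either side, $\J$ maps the mutable ones bijectively onto the same set of wide subcategories, and irregular mutation is again the change of parameter. Thus well-definedness and invertibility are obtained together, and neither $\psi\varphi$ nor $\varphi\psi$ has to be computed.

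We quote only classical facts on torsion pairs (Proposition~\ref{prop:standard}) and the basic properties of $\J$ and of the reduction maps $\E_V$, in terms of which $\varphi$ and $\psi$ are defined (Theorems~\ref{thm:jasso} and~\ref{thm:E}). All of these predate~\cite{bhm} and are also used there. The original proof needs, in addition, the Marks--\v{S}\v{t}ov\'{\i}\v{c}ek correspondence~\cite{ms} and its description in~\cite[Lem.~4.3]{bh}, results on summands of Bongartz complements, criteria for sincerity, and the uniqueness theorem of Hanson and Thomas~\cite{ht}. In their place we use one almost split sequence (Lemma~\ref{lem:AR}) and one universal extension (Proposition~\ref{prop:key}).

The parametrisations also give brief proofs that every pair is mutable on at least one side (Corollary~\ref{cor:oneside}), that $\varphi$ is classical mutation if $\Lambda$ is hereditary (Theorem~\ref{thm:hereditary}), and that in rank two there are as many orbits as components of the exchange graph (Theorem~\ref{thm:ranktwo}). These results, also due to~\cite{bhm}, play no part in the proof of Theorem~\ref{thm:intro}.

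Several ingredients have precedents. The link between irregular pairs and gen- or cogen-minimal modules, and the fact that an irregular pair is determined by its perpendicular category, come from~\cite[Sect.~3.3]{bhm}. Proposition~\ref{prop:key}, and Lemma~\ref{lem:AR} for functorially finite torsion pairs, are contained in~\cite[Thm.~2.14, Cor.~2.12]{bhm}, where they are deduced from~\cite{ms,bh}; we prove them directly. Our proof of the former combines Bongartz's universal extension~\cite{bongartz} with a minimal choice in the spirit of~\cite{bcz}. Exchanging the two summands of an ordered support $\tau$-rigid object is the idea of~\cite{bmsigned}, and $\lambda$ is a variant of the Mendoza--Treffinger bijection~\cite{mt}. The closest later work is that of Buan, Kaipel and Terland~\cite{bkt}, who transport mutation along the latter bijection. That paper and~\cite{bhm2} build on Theorem~\ref{thm:intro}, and we know of no proof of it other than the original.

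\section{Torsion pairs and split projectives}

Let $\Lambda$ be a basic finite-dimensional algebra over a field $K$, with $n$ simple modules. Modules are finite-dimensional and are taken up to isomorphism, and $\tau$-rigid modules are assumed basic. We write $\rk M$ for the number of indecomposable summands of $M$, and $\Gen M$ (resp.\ $\Cogen M$) for the category of quotients (resp.\ submodules) of the modules $M^r$. The symbol $\perp$ refers to the vanishing of $\Hom$. For a torsion class $\T$, let $\cP(\T)$ consist of the $M\in\T$ with $\Ext^1(M,\T)=0$.

\begin{proposition}[{\cite[Prop.~5.8, Thm.~5.10]{as}, \cite{smalo}}]\label{prop:standard}\
\begin{itemize}
\item[(a)] $\Hom(N,\tau M)=0$ if and only if $\Ext^1(M,\Gen N)=0$. Hence, for a torsion pair $(\T,\F)$, a module $M\in\T$ lies in $\cP(\T)$ if and only if $\tau M\in\F$.
\item[(b)] If $M$ is $\tau$-rigid, then $(\Gen M,M^\perp)$ and $({}^\perp\tau M,\Cogen\tau M)$ are torsion pairs.
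\item[(c)] In a torsion pair $(\T,\F)$, the class $\T$ is functorially finite if and only if $\F$ is, if and only if $\T=\Gen M$ for some module $M$.
\end{itemize}
\end{proposition}

In (a) it suffices to test the quotients of $N$ itself, since these filter every module in $\Gen N$.

An object $M$ of a subcategory $\mathcal X$ is \emph{split projective} if every surjection $X\to M$ with $X\in\mathcal X$ splits. Let $\Ps(\mathcal X)$ be the direct sum of the indecomposable split projectives, and for a torsion class $\T$ let $\Pns(\T)$ be the direct sum of the remaining indecomposables of $\cP(\T)$. A module is \emph{gen-minimal} if no proper direct summand generates it. \emph{Split injectives}, $\Is(\mathcal X)$ and \emph{cogen-minimal} modules are defined dually. We will use the following well-known lemma together with its dual.

\begin{lemma}\label{lem:min}
If $M$ is gen-minimal, then the split projectives of $\Gen M$ are the modules in $\add M$. In particular, two distinct indecomposable modules cannot generate each other.
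\end{lemma}

\begin{proof}
A split projective is a summand of some $M^r$. Conversely, direct sums of split projectives are split projective (split off one summand at a time), so let $M=N\oplus N'$ with $N$ indecomposable. If $N$ is not split projective, there is a non-split surjection $M^r\to N$. Its components $N\to N$ lie in the radical $\mathfrak r$ of $\End N$. So $N=\mathfrak rN+N_0$, where $N_0$ is the sum of the images of all maps $N'\to N$. As $\mathfrak rN_0\subseteq N_0$ and $\mathfrak r$ is nilpotent, we get $N=N_0\in\Gen N'$, a contradiction.
\end{proof}

Split projectives of a torsion class $\T$ lie in $\cP(\T)$. So Proposition~\ref{prop:standard} and Lemma~\ref{lem:min} show that $M\mapsto\Gen M$ and $\T\mapsto\Ps(\T)$ are inverse bijections
\begin{equation}\label{eq:gen}
\{\text{gen-minimal $\tau$-rigid modules}\}\ \longleftrightarrow\ \{\text{functorially finite torsion classes}\}.
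\end{equation}

\begin{lemma}\label{lem:AR}
Let $(\T,\F)$ be a torsion pair, and let $M\in\cP(\T)$ be indecomposable and non-projective. Then $\tau M$ is split injective in $\F$ if and only if $M$ is not split projective in $\T$.
\end{lemma}

\begin{proof}
Let $0\to\tau M\to E\xrightarrow{p}M\to0$ be the almost split sequence, and $tE$ the torsion submodule of $E$. Any non-split surjection $T\to M$ with $T\in\T$ factors through $p$, hence through $p|_{tE}$, and $p|_{tE}$ is not a split surjection. This and the dual argument for $\tau M\to E/tE$ give
\begin{align*}
M\text{ is not split projective in }\T&\iff tE+\tau M=E,\\
\tau M\text{ is not split injective in }\F&\iff tE\cap\tau M=0.
\end{align*}
The two conditions do not both hold, since the sequence does not split. Suppose the first fails, and put $E'=tE+\tau M$. Then the proper inclusion $p(E')\to M$ lifts to $E$, and the lift has image in $E'$. So there is a retraction $E'\to\tau M$. It vanishes on $tE$ because $\tau M\in\F$, so the second condition holds.
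\end{proof}

\begin{corollary}\label{cor:AR}\
\begin{itemize}
\item[(a)] Let $U\oplus V$ be $\tau$-rigid, with $U\ne V$ indecomposable. If $U\in\Gen V$, then $\tau U\notin\Cogen\tau V$.
\item[(b)] Let $M$ be $\tau$-rigid without nonzero projective summands. If $\tau M$ is cogen-minimal, then $\Pns({}^\perp\tau M)=M$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) We have $U\in\cP(\Gen V)$, and a surjection $V^r\to U$ cannot split. So $U$ is non-projective and $\tau U$ is split injective in $V^\perp$. As $\tau V\in V^\perp$, an embedding $\tau U\to(\tau V)^s$ would split, forcing $U=V$.

(b) Apply Lemma~\ref{lem:AR} and the dual of Lemma~\ref{lem:min} to $({}^\perp\tau M,\Cogen\tau M)$. An indecomposable $X\in\cP({}^\perp\tau M)$ fails to be split projective exactly when $\tau X$ is a nonzero summand of $\tau M$, that is, when $X$ is a summand of $M$. Finally, $M\in\cP({}^\perp\tau M)$ by Proposition~\ref{prop:standard}(a).
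\end{proof}

\section{Wide subcategories}

A subcategory $\W$ is \emph{wide} if it is closed under kernels, cokernels and extensions. Its \emph{rank} is its number of simple objects. It is \emph{left finite} if the torsion class $\mathsf T(\W)={}^\perp(\W^\perp)$ is functorially finite, and \emph{right finite} if the torsion-free class $({}^\perp\W)^\perp$, or equivalently the torsion class ${}^\perp\W$, is functorially finite. It is \emph{sincere} if every simple module is a composition factor of one of its objects, that is, if ${}^\perp\W$ contains no nonzero projective module.

\begin{theorem}[{\cite[Thm.~1.4]{jasso}, \cite[Thm.~4.12]{dirrt}}]\label{thm:jasso}
If $M$ is $\tau$-rigid, then $\J(M)$ is a wide subcategory of rank $n-\rk M$, and is equivalent to the module category of a finite-dimensional algebra.
\end{theorem}

\begin{proposition}\label{prop:key}
If $M$ is $\tau$-rigid and gen-minimal, then ${}^\perp\J(M)=\Gen M$.
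\end{proposition}

\begin{proof}
The torsion class ${}^\perp\J(M)$ contains $\Gen M$. Suppose it contains a module $X\notin\Gen M$, and take $X$ of least length, so that all proper quotients of $X$ lie in $\Gen M$. A basis of $\Ext^1(M,X)$ gives a universal extension
\[
0\to X\to E\to M^r\to0.
\]
Here $E\in{}^\perp\J(M)$, and $\Ext^1(M,E)=0$ because $\Ext^1(M,M)=0$.

We claim that $\Ext^1(M,Q)=0$ for every quotient $Q$ of $E$. The cokernel of $X\to Q$ lies in $\Gen M$, and $\Ext^1(M,\Gen M)=0$. If $X\to Q$ is not injective, then its image also lies in $\Gen M$, and the claim follows. If it is injective, then $\Ext^1(M,X)\to\Ext^1(M,Q)$ is surjective and factors through $\Ext^1(M,E)=0$, and the claim follows again.

Thus $E\in{}^\perp\tau M$. The torsion-free quotient of $E$ for the pair $(\Gen M,M^\perp)$ therefore lies in $\J(M)$, and so it is zero. Hence $E\in\Gen M$, and the extension splits by Lemma~\ref{lem:min}. This gives $X\in\Gen M$, a contradiction.
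\end{proof}

The next fact is known~\cite[Prop.~3.3]{ms}; we include a proof.

\begin{lemma}\label{lem:wide}
Wide subcategories $\W$ and $\W'$ with ${}^\perp\W={}^\perp\W'$ are equal.
\end{lemma}

\begin{proof}
Let $S$ be simple in $\W$. Nonzero maps from $S$ to objects of $\W$ are injective, so all proper quotients of $S$ lie in ${}^\perp\W={}^\perp\W'$, while $S$ does not. Hence $S$ has a nonzero map to a simple object $S'$ of $\W'$, and this map is injective. Likewise $S'$ embeds in a simple object $S''$ of $\W$. The composite $S\to S''$ must be an isomorphism, so $S\cong S'\in\W'$. Thus $\W\subseteq\W'$, and we conclude by symmetry.
\end{proof}

Among the $\tau$-rigid modules $M$ \emph{without nonzero projective summands}, let
\[
\cG=\{M\mid M\text{ is gen-minimal}\},\qquad \cH=\{M\mid\tau M\text{ is cogen-minimal}\}.
\]

\begin{proposition}\label{prop:GH}\
\begin{itemize}
\item[(a)] The map $\J$ is a bijection from $\cG$ to the set of sincere right finite wide subcategories. Its inverse is $\W\mapsto G_\W:=\Ps({}^\perp\W)$.
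\item[(b)] The map $\J$ is a bijection from $\cH$ to the set of sincere left finite wide subcategories. Its inverse is $\W\mapsto H_\W:=\Pns(\mathsf T(\W))$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) If $M$ is $\tau$-rigid and gen-minimal, then $\J(M)$ is right finite and $\Ps({}^\perp\J(M))=M$, by Proposition~\ref{prop:key} and~\eqref{eq:gen}. Conversely, if $\W$ is right finite, then $M=\Ps({}^\perp\W)$ is $\tau$-rigid and gen-minimal, with ${}^\perp\J(M)=\Gen M={}^\perp\W$. So $\J(M)=\W$ by Lemma~\ref{lem:wide}. Finally, the projective modules in ${}^\perp\W=\Gen M$ are those in $\add M$, so $\W$ is sincere exactly when $M\in\cG$.

(b) Let $D=\Hom_K(-,K)$. If $M$ has no nonzero projective summand, then neither has the $\Lambda^{\mathrm{op}}$-module $\Tr M=D\tau M$, and $\tau\Tr M=DM$. Hence $\Tr$ is a bijection from $\cH$ to the set $\cG$ of $\Lambda^{\mathrm{op}}$, and $\J(\Tr M)=D\J(M)$. Since $D$ preserves sincerity and exchanges left and right finiteness, bijectivity follows from (a). For $M\in\cH$, Proposition~\ref{prop:key} applied to $\Tr M$ says that $\J(M)^\perp=\Cogen\tau M$. So $\mathsf T(\J(M))={}^\perp\tau M$, and Corollary~\ref{cor:AR}(b) gives the inverse.
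\end{proof}

\section{\texorpdfstring{$\tau$}{Tau}-exceptional pairs}

\subsection{Definitions and background}
A \emph{support $\tau$-rigid object} is a formal sum $M\oplus P[1]$ with $M$ $\tau$-rigid, $P$ basic projective and $\Hom(P,M)=0$. One sets $\J(M\oplus P[1])=\J(M)\cap P^\perp$. An indecomposable such object is either a module $M$ or a \emph{shifted} object $P[1]$. We put $|M|=M$, $|P[1]|=P$ and $\Gen P[1]=0$, and note that $\J(|V|)=\J(V)$. Two indecomposable support $\tau$-rigid objects are \emph{compatible} if they are distinct and their sum is support $\tau$-rigid.

By Theorem~\ref{thm:jasso}, these notions also make sense inside $\J(V)$, whose perpendicular operator is denoted by $\J_{\J(V)}$. For a $\tau$-exceptional pair we write $\J(B,C)=\J_{\J(C)}(B)$.

\begin{theorem}[{\cite[Prop.~5.6, Lem.~4.9]{bm}, \cite[Thm.~6.4]{bh}}]\label{thm:E}
Let $V$ be an indecomposable support $\tau$-rigid object. The reduction map $\E_V$ of~\cite{bm} is a bijection from the objects compatible with $V$ to the indecomposable support $\tau$-rigid objects of $\J(V)$. It has the following properties.
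\begin{itemize}
\item[(E1)] $\E_V(U)$ is a module if and only if $U$ is a module not in $\Gen V$. It is then the quotient of $U$ by its largest submodule in $\Gen V$.
\item[(E2)] If $V$ is a module, then $\E_V(U)$ is an (unshifted) projective object of $\J(V)$ if and only if $U\in\cP({}^\perp\tau V)$.
\item[(E3)] $\J_{\J(V)}(\E_V(U))=\J(U\oplus V)$.
\end{itemize}
\end{theorem}

\begin{definition}[{\cite[Defs.~3.11, 4.1, 4.2]{bhm}}]\label{def:regular}
Let $(B,C)$ be a $\tau$-exceptional pair, and let $A=\E_C^{-1}(B)$. The pair is
\begin{itemize}
\item[(a)] \emph{left regular} if $C$ is projective or $C\notin\cP({}^\perp\tau A)$, and \emph{left irregular} otherwise;
\item[(b)] \emph{right regular} if $A\in\cP({}^\perp\tau C)$ or $C\notin\Gen A$, and \emph{right irregular} otherwise;
\item[(c)] \emph{left mutable} if it is left regular or $\J(B,C)$ is left finite;
\item[(d)] \emph{right mutable} if it is right regular or $\J(B,C)$ is right finite.
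\end{itemize}
We also set $C_+=C[1]$ if $C$ is projective, and $B^+=B[1]$ if $B$ is projective in $\J(C)$. Otherwise $C_+=C$ and $B^+=B$, respectively.
\end{definition}

\subsection{Two parametrisations}
Consider the ordered pairs $(U,V)$ of compatible objects in which \emph{$U$ is a module and $V$ is either shifted or a non-projective module}. Among these, let
\[
\cL=\{(U,V)\mid U\notin\Gen V\},\qquad \cR=\{(U,V)\mid V\notin\cP({}^\perp\tau U)\}.
\]
If $V$ is shifted, then $(U,V)$ lies in both sets.

\begin{proposition}\label{prop:param}
The formulas
\[
\lambda(U,V)=(\E_V(U),|V|),\qquad \rho(U,V)=(|\E_U(V)|,U)
\]
define bijections from $\cL$ and from $\cR$, respectively, to the set of all $\tau$-exceptional pairs, with
\[
\lambda^{-1}(B,C)=(\E_{C_+}^{-1}(B),C_+),\qquad \rho^{-1}(X,Y)=(Y,\E_Y^{-1}(X^+)).
\]
Each sends $(U,V)$ to a pair with perpendicular category $\J(U\oplus V)$. The left regular pairs are those in $\lambda(\cL\cap\cR)$, and the right regular pairs are those in $\rho(\cL\cap\cR)$.
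\end{proposition}

\begin{proof}
The map $C\mapsto C_+$, with inverse $|\cdot|$, matches the indecomposable $\tau$-rigid modules with the indecomposable support $\tau$-rigid objects other than the projective modules. Together with (E1), this shows that $\lambda$ is bijective with the stated inverse. The same matching inside $\J(U)$, together with (E2), does so for $\rho$; note that a projective module compatible with $U$ always lies in $\cP({}^\perp\tau U)$. The statement on perpendicular categories is (E3).

Let $(B,C)=\lambda(U,V)$. If $V$ is shifted, then $C$ is projective, so $(B,C)$ is left regular, and also $(U,V)\in\cR$. Otherwise $C=V$ is non-projective and $\E_C^{-1}(B)=U$, so left regularity says precisely that $(U,V)\in\cR$.

Let $(X,Y)=\rho(U,V)$. If $\E_U(V)$ is shifted, then $X$ is projective in $\J(Y)$, so $(X,Y)$ is right regular by (E2). Also $V$ is shifted or lies in $\Gen U$ by (E1), so $(U,V)\in\cL$ by Lemma~\ref{lem:min}. Otherwise $\E_Y^{-1}(X)=V\notin\cP({}^\perp\tau Y)$, so right regularity says precisely that $(U,V)\in\cL$.
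\end{proof}

\subsection{Irregular pairs}
Let $\cG_2\subseteq\cG$ and $\cH_2\subseteq\cH$ consist of the modules $M$ with $\rk M=2$.

\begin{proposition}\label{prop:irregular}
The map $(U,V)\mapsto U\oplus V$ gives bijections
\[
\cL\setminus\cR\to\cG_2\setminus\cH_2\qquad\text{and}\qquad\cR\setminus\cL\to\cH_2\setminus\cG_2.
\]
The order of the summands is determined by $\tau V\in\Cogen\tau U$ in the first case, and by $U\in\Gen V$ in the second.
\end{proposition}

\begin{proof}
Let $U$ and $V$ be compatible modules with $V$ non-projective; every element of $\cL\setminus\cR$ or $\cR\setminus\cL$ has this form. By Proposition~\ref{prop:standard}, we have $V\in\cP({}^\perp\tau U)$ if and only if $\tau V\in\Cogen\tau U$. Hence
\begin{align*}
(U,V)\in\cL\setminus\cR&\iff \tau V\in\Cogen\tau U\ \text{ and }\ U\notin\Gen V,\\
(U,V)\in\cR\setminus\cL&\iff U\in\Gen V\ \text{ and }\ \tau V\notin\Cogen\tau U.
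\end{align*}
If $\tau V\in\Cogen\tau U$, then $\tau U\ne0$, and $V\notin\Gen U$ by Corollary~\ref{cor:AR}(a). If $U\in\Gen V$, then $\tau U\notin\Cogen\tau V$ by the same corollary, and in particular $\tau U\ne0$. So the equivalences become
\begin{align*}
(U,V)\in\cL\setminus\cR&\iff \tau V\in\Cogen\tau U\ \text{ and }\ U\oplus V\in\cG_2,\\
(U,V)\in\cR\setminus\cL&\iff U\in\Gen V\ \text{ and }\ U\oplus V\in\cH_2.
\end{align*}
A module in $\cG_2$ has an ordering with $\tau V\in\Cogen\tau U$ exactly when it is not in $\cH_2$. A module in $\cH_2$ has an ordering with $U\in\Gen V$ exactly when it is not in $\cG_2$. These orderings are unique by Lemma~\ref{lem:min} and its dual.
\end{proof}

\section{Mutation of \texorpdfstring{$\tau$}{tau}-exceptional pairs}

Here are the formulas of~\cite[Def.-Props.~4.3--4.6]{bhm}. That they make sense is part of Theorem~\ref{thm:main}.

\begin{definition}\label{def:mutation}
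Let $(B,C)$ be a left mutable pair and $(X,Y)$ a right mutable pair.
\begin{itemize}
\item[(a)] If $(B,C)$ is left regular, then $\varphi(B,C)=(|\E_U(C_+)|,U)$, where $U=\E_{C_+}^{-1}(B)$.
\item[(b)] If $(X,Y)$ is right regular, then $\psi(X,Y)=(\E_V(Y),|V|)$, where $V=\E_Y^{-1}(X^+)$.
\item[(c)] If $(B,C)$ is left irregular, then $\varphi(B,C)=(\E_U(V),U)$, where
\[
H=\Pns(\mathsf T(\J(B,C))),\qquad V=\Ps(\Gen H),\qquad U=H/V.
\]
\item[(d)] If $(X,Y)$ is right irregular, then $\psi(X,Y)=(\E_V(U),V)$, where
\[
G=\Ps({}^\perp\J(X,Y)),\qquad U=\tau^{-1}\Is(\Cogen\tau G),\qquad V=G/U.
\]
\end{itemize}
\end{definition}

\begin{theorem}[Theorem~\ref{thm:intro}]\label{thm:main}
The maps $\varphi$ and $\psi$ are well-defined inverse bijections between the left mutable and the right mutable $\tau$-exceptional pairs. They preserve $\J$, and they match the left regular pairs with the right regular pairs.
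\end{theorem}

\begin{proof}
Formulas (a) and (b) read $\varphi=\rho\lambda^{-1}$ and $\psi=\lambda\rho^{-1}$. So Proposition~\ref{prop:param} proves the theorem for regular pairs.

For irregular pairs, let $\cS$ be the set of sincere wide subcategories $\W$ of rank $n-2$ which are both left and right finite and satisfy $G_\W\ne H_\W$. By Propositions~\ref{prop:param}, \ref{prop:irregular} and~\ref{prop:GH}(a) and the rank formula of Theorem~\ref{thm:jasso}, $\J$ maps the left irregular pairs bijectively onto the sincere right finite $\W$ of rank $n-2$ with $G_\W\notin\cH$. Left mutability adds the condition that $\W$ be left finite. In that case $H_\W$ is the only module in $\cH$ with perpendicular category $\W$, so $G_\W\notin\cH$ means $G_\W\ne H_\W$. The same reasoning applies with $\cG$ and $\cH$ exchanged. We obtain bijections
\[
\{\text{left irregular, left mutable pairs}\}\xrightarrow{\ \J\ }\cS\xleftarrow{\ \J\ }\{\text{right irregular, right mutable pairs}\}.
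\]

It remains to read off their inverses. Let $\W\in\cS$. The right irregular pair over $\W$ is $\rho(U,V)$, where $H_\W=U\oplus V$ and $U\in\Gen V$. By Lemma~\ref{lem:min} we have $V=\Ps(\Gen H_\W)$ and $V\notin\Gen U$, so $\rho(U,V)=(\E_U(V),U)$. This is formula (c). The left irregular pair over $\W$ is $\lambda(U,V)=(\E_V(U),V)$, where now $G_\W=U\oplus V$ and $\tau V\in\Cogen\tau U$, so that $\tau U=\Is(\Cogen\tau G_\W)$. This is formula (d). Thus $\varphi$ and $\psi$ exchange the two pairs over $\W$.
\end{proof}

\begin{corollary}[{\cite[Thm.~0.2]{bhm}}]\label{cor:oneside}
The perpendicular category of a left (resp.\ right) irregular pair is sincere and right (resp.\ left) finite. In particular, each $\tau$-exceptional pair is mutable on at least one side.
\end{corollary}

\begin{proof}
By Propositions~\ref{prop:param} and~\ref{prop:irregular}, this category is $\J(M)$ for some $M$ in $\cG$ (resp.\ $\cH$). Now apply Proposition~\ref{prop:GH}.
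\end{proof}

\begin{example}
Let $\Lambda$ be the path algebra of $1\to2\to3$, so that the projective $P_1$ has length three and the injective $I_2$ has top $S_1$ and socle $S_2$. For $\W=\add P_1$ we find $G_\W=I_2\oplus S_2$ and $H_\W=S_1\oplus I_2$, so $\W\in\cS$. Hence $\varphi$ sends the left irregular pair $\lambda(I_2,S_2)=(S_1,S_2)$ to the right irregular pair $\rho(S_1,I_2)=(I_2,S_1)$.
\end{example}

\section{The hereditary case}

Let $\Lambda$ be hereditary, so that $\tau$-exceptional pairs are exceptional pairs in the usual sense. By~\cite{cb,rin}, for each such pair $(B,C)$ there is a unique exceptional pair $\sigma(B,C)$ with second term $B$ and the same perpendicular category, and $\sigma$ permutes the exceptional pairs.

\begin{theorem}[{\cite[Thms.~0.3, 0.5]{bhm}}]\label{thm:hereditary}
If $\Lambda$ is hereditary, then all exceptional pairs are left and right mutable, and $\varphi=\sigma$.
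\end{theorem}

\begin{proof}
Let $(B,C)=\lambda(U,V)$ be left regular. We claim that $B=U$. By (E1), this is clear if $V$ is shifted, and otherwise it suffices to show that $\Hom(V,U)=0$. As $\Ext^1(U,V)=0$, a nonzero map $V\to U$ is surjective or injective~\cite[Lem.~4.1]{hr}. A surjection contradicts $(U,V)\in\cL$. An injection makes $\Ext^1(U,-)\to\Ext^1(V,-)$ surjective, so that $V\in\cP({}^\perp\tau U)$, which contradicts $(U,V)\in\cR$. Thus $\varphi(B,C)=\rho(U,V)$ has second term $B$, and so equals $\sigma(B,C)$.

It follows that $\sigma$ maps the left regular pairs onto the right regular pairs. Being a permutation, it also maps the left irregular pairs onto the right irregular pairs. Since it preserves $\J$, Corollary~\ref{cor:oneside} shows that all of these are mutable. Since $\J$ is injective on right irregular pairs, $\sigma=\varphi$ on left irregular pairs as well.
\end{proof}

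In both theories a longer sequence is mutated by mutating an adjacent pair inside the perpendicular category of the later terms. That category is again hereditary, so the two mutations of sequences also agree.

\section{Mutation in rank two}

Let $n=2$ and $\Lambda=P_1\oplus P_2$. The \emph{exchange graph} of~\cite{air} has as vertices the sums $U\oplus V$ of two compatible objects, and two vertices are adjacent when they share an indecomposable summand.

\begin{theorem}[{\cite[Thms.~0.3, 0.6]{bhm}}]\label{thm:ranktwo}
If $n=2$, then $\varphi$ permutes the $\tau$-exceptional pairs, and it has as many orbits as the exchange graph has connected components.
\end{theorem}

\begin{proof}
Every pair has perpendicular category $0$, which is not sincere. By Corollary~\ref{cor:oneside} all pairs are regular, so $\cL=\cR$. A local algebra has just one indecomposable $\tau$-rigid module~\cite[Ex.~6.1]{air}, so each indecomposable $\tau$-rigid $\Lambda$-module is the second term of exactly one pair.

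Let $\Gamma$ be the quiver on the indecomposable support $\tau$-rigid objects with an arrow $U\to V$ for each $(U,V)\in\cL$. Since $\rho$ and $\lambda$ are bijective, exactly one arrow starts and exactly one ends at each vertex, except that none starts at $P_i[1]$ and none ends at $P_i$. For an arrow $U\to V$, the map $\varphi$ takes the pair ending in $|V|$ to the pair ending in $U$. So the orbits correspond to the components of the graph $\Gamma'$ obtained from $\Gamma$ by joining $P_i$ to $P_i[1]$ for $i=1,2$.

Each vertex of the exchange graph other than $\Lambda$ and $\Lambda[1]$ has an ordering in $\cL$: put a shifted summand last, or failing that a projective summand first, or failing that use Lemma~\ref{lem:min}. So the components of the exchange graph correspond to those of the graph $\Gamma''$ obtained from $\Gamma$ by joining $P_1$ to $P_2$ and $P_1[1]$ to $P_2[1]$.

An arrow $U\to V$ between modules has $V\in\Gen U$. Indeed, otherwise $U\oplus V$ is gen-minimal and generates ${}^\perp0=\mods\Lambda$ by Proposition~\ref{prop:key}, which makes $V$ projective. Hence the modules on the maximal path from $P_i$ lie in $\Gen P_i$, and none is compatible with $P_i[1]$. This path is therefore infinite or ends at $P_{3-i}[1]$. If both paths are infinite, the vertices $P_1,P_2,P_1[1],P_2[1]$ lie in four components of $\Gamma$, which merge into two in both $\Gamma'$ and $\Gamma''$. If not, these vertices lie in a single component of both $\Gamma'$ and $\Gamma''$. The other components of $\Gamma$ are unaffected.
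\end{proof}

\end{document}
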